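# Nash Convergence of Gradient Dynamics: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Gradient ascent on expected payoff is among the simplest ways for an agent to adapt in a repeated game. Singh, Kearns and Mansour showed that when both players of a two-action general-sum game use it, either their strategies converge to a Nash equilibrium or their average payoffs converge to those of one. Their proof classifies phase portraits and follows the trajectories along the boundary of the strategy space. We give an elementary proof, about a page long, that needs no such classification. It covers all games and all starting points, and gives an $O(1/T)$ rate when the strategies do not converge. It also yields a complete proof for decreasing finite step sizes, a case the original paper only sketches.

## 1 Introduction

Agents that learn at the same time can chase one another forever, so it is natural to ask what they earn along the way. Singh, Kearns and Mansour (2000) answered this question for two players with two actions each who follow *infinitesimal gradient ascent* (IGA): the average payoffs always tend to those of a Nash equilibrium. Their analysis has been the starting point for later algorithms, such as that of Bowling and Veloso (2002).

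The original proof is geometric. It separates three cases according to the eigenvalues of the unconstrained dynamics. It then subdivides two of them by the position of the unit square relative to the rest point, and traces the constrained motion from quadrant to quadrant and from edge to edge. Where the motion is periodic, it solves the differential equation and integrates the payoffs around an ellipse. We know of no shorter proof of the full theorem in the literature.

Part of the theorem can be reached through online learning. Zinkevich (2003) proved that projected gradient ascent has vanishing average regret; see Kwon and Mertikopoulos (2017) for regret bounds in continuous time. In *competitive* $2\times2$ games, those of matching-pennies type, the Nash equilibrium is the only correlated equilibrium (Calvó-Armengol, 2006; Phade and Anantharam, 2019). Muthukumar, Phade and Sahai (2020, Appendix B) use the corresponding fact for coarse correlated equilibria to show that time averages of no-regret play converge in these games. Our Lemma 4 is a direct form of that argument. Regret bounds alone cannot give the theorem, however. In a coordination game, players who alternate between the two pure equilibria have no regret, yet their average payoffs need not be those of any Nash equilibrium.

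Our contribution is one short argument, Lemma 3, that removes all the other games and all the boundary configurations together: *if the strategies fail to converge, the game must be competitive.* It follows the signs of the two gradients and differentiates their product. Both devices have precedents. Hirsch (1982) used eventual monotonicity to study planar cooperative and competitive differential equations, and Wang et al. (2025) track the signs of payoff differences for exponential weights in symmetric $2\times2$ games. In coordination games the product of the gradients is, up to sign, a weighted potential in the sense of Monderer and Shapley (1996). None of these results is assumed below.

Sections 2 and 3 set up the game and the algorithm. Section 4 derives the two properties of IGA that we use, Section 5 proves the theorem, and Section 6 treats finite step sizes.

## 2 Problem Definition and Notation

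When the row player takes action $i\in\{1,2\}$ and the column player takes action $j\in\{1,2\}$, they receive arbitrary real payoffs $r_{ij}$ and $c_{ij}$. A *strategy pair* $(\alpha,\beta)\in[0,1]^2$ lists their probabilities of taking action 1. The row player's expected payoff is

$$V_r(\alpha,\beta)=r_{11}\alpha\beta+r_{12}\alpha(1-\beta)+r_{21}(1-\alpha)\beta+r_{22}(1-\alpha)(1-\beta),$$

and $V_c$ is the same expression in the $c_{ij}$. Put $u=r_{11}+r_{22}-r_{12}-r_{21}$ and $u'=c_{11}+c_{22}-c_{12}-c_{21}$. The players' gradients are

$$f=\frac{\partial V_r}{\partial\alpha}=u\beta-(r_{22}-r_{12}),\qquad g=\frac{\partial V_c}{\partial\beta}=u'\alpha-(c_{22}-c_{21}). \tag{1}$$

Each gradient is an affine function of the opponent's strategy alone.

The row player gains $(a-\alpha)f$ by switching from $\alpha$ to $a$, and the column player gains $(b-\beta)g$ by switching from $\beta$ to $b$. So $(\alpha,\beta)$ is a Nash equilibrium, or *Nash pair*, exactly when

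$$(a-\alpha)f\le0\quad\text{and}\quad(b-\beta)g\le0\qquad\text{for all }a,b\in[0,1]. \tag{2}$$

In particular, a strategy pair at which $f=g=0$ is a Nash pair. We call such a pair a *center*.

## 3 Gradient Ascent for Iterated Games

Under IGA each strategy moves with velocity equal to its gradient, unless this would take it out of $[0,1]$. Formally, an *IGA trajectory* is a locally absolutely continuous curve $(\alpha(t),\beta(t))$, $t\ge0$, in the unit square such that, for almost every $t$,

$$\dot\alpha=\begin{cases}0&\text{if }\alpha=0\text{ and }f<0,\text{ or }\alpha=1\text{ and }f>0,\\ f&\text{otherwise,}\end{cases} \tag{3}$$

and the same holds for $\beta$ and $g$. This is the projected gradient dynamics of Singh, Kearns and Mansour. Our proof applies to any such curve, from any starting point, and does not use uniqueness of solutions.

Along a trajectory we regard $f$, $g$, $V_r$ and $V_c$ as functions of time. We write

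$$\langle h\rangle=\frac1T\int_0^T h(t)\,dt$$

for an average up to time $T$. The *average payoffs* are $\langle V_r\rangle$ and $\langle V_c\rangle$.

## 4 Gradient Ascent as a No-Regret Process

We need just two consequences of Equation 3. The first is that *neither player moves against their gradient*. Since $\dot\alpha\in\{0,f\}$ and $\dot\beta\in\{0,g\}$, almost everywhere

$$f\dot\alpha=\dot\alpha^2,\qquad g\dot\beta=\dot\beta^2. \tag{4}$$

The second is that *neither player has regret*; this is Zinkevich's calculation in continuous time. For $a\in[0,1]$ we have $(a-\alpha)f\le(a-\alpha)\dot\alpha$ almost everywhere. Indeed, in the first line of Equation 3 the left side is at most zero and the right side is zero, and in the second line they are equal. The right side is the derivative of $-\frac12(a-\alpha)^2$, so its integral over $[0,T]$ is at most $\frac12$. The column player is treated in the same way. With $\epsilon=1/(2T)$, we obtain

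$$\langle(a-\alpha)f\rangle\le\epsilon\quad\text{and}\quad\langle(b-\beta)g\rangle\le\epsilon\qquad\text{for all }a,b\in[0,1]. \tag{5}$$

We will not need to look at the boundary behavior of IGA again.

## 5 Analysis of IGA

We can now state the theorem. The description of the game and the rate in part 2 are additions to the original statement.

**Theorem 1** *(Nash convergence of IGA; Singh, Kearns and Mansour, 2000) For every two-player, two-action, general-sum game and every IGA trajectory, the average payoffs converge as $T\to\infty$ to the expected payoffs of a Nash pair. Exactly one of the following holds.*

1. *The trajectory converges to a Nash pair.*
2. *The trajectory does not converge. Then $uu'<0$, there is a center in the open unit square, and both average payoffs are within $O(1/T)$ of the expected payoffs at this Nash pair.*

The idea is as follows. If one gradient stops changing sign, both strategies become monotone and converge. Otherwise the center is interior and the players have opposed interests. Their regret bounds then constrain the same average from opposite sides, and this determines the payoffs. We begin with the convergent trajectories.

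**Lemma 2** *(Limits are Nash pairs) If the trajectory converges, its limit is a Nash pair, and the average payoffs converge to the expected payoffs of that pair.*

**Proof:** The time average of a convergent function tends to its limit. Applied to Equation 5, this gives Equation 2 at the limit point. Applied to $V_r$ and $V_c$, it gives the second claim. □

### 5.1 Non-Convergence Forces Opposed Interests

Say that a function of time *settles* if it is eventually nonnegative or eventually nonpositive. An eventually monotone function settles.

**Lemma 3** *(Non-convergence implies a competitive game) If the trajectory does not converge, then there is a center $(\alpha^*,\beta^*)\in(0,1)^2$, and $uu'<0$.*

**Proof:** Suppose $f$ settles. Then $\alpha$ is eventually monotone, by Equation 4. So is $g$, which is an affine function of $\alpha$. Hence $g$ settles, and $\beta$ is eventually monotone too. Being bounded, $\alpha$ and $\beta$ both converge, contrary to assumption. So $f$ does not settle, and by symmetry neither does $g$. Each therefore takes both positive and negative values at arbitrarily late times. An affine function that takes both signs on $[0,1]$ has nonzero slope and a root in $(0,1)$. By Equation 1, then, $u$ and $u'$ are nonzero and there is a center in $(0,1)^2$.

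Since $f$ is continuous and keeps changing sign, we can choose times $s<t$ at which $f=0$ and between which $f$, and hence $\beta$, is not constant. By Equations 1 and 4,

$$0=\big[fg\big]_s^t=\int_s^t\big(u\dot\beta\,g+u'\dot\alpha\,f\big)=u\int_s^t\dot\beta^2+u'\int_s^t\dot\alpha^2 .$$

As $\int_s^t\dot\beta^2>0$, the first term on the right is nonzero and has the sign of $u$. The second term must have the opposite sign, so $uu'<0$. □

### 5.2 Opposed Interests Force Nash Payoffs

**Lemma 4** *(Nash average payoffs in a competitive game) If $uu'<0$ and there is a center $(\alpha^*,\beta^*)\in(0,1)^2$, then $\langle V_r\rangle=V_r(\alpha^*,\beta^*)+O(\epsilon)$ and $\langle V_c\rangle=V_c(\alpha^*,\beta^*)+O(\epsilon)$. The implied constants depend only on the game.*

**Proof:** Put $x=\alpha-\alpha^*$ and $y=\beta-\beta^*$, so that $f=uy$ and $g=u'x$. Let $\delta>0$ be the distance from the center to the boundary of the square. For $|d|\le\delta$, Equation 5 with $a=\alpha^*+d$ and $b=\beta^*+d$ reads

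$$u\big(d\langle y\rangle-\langle xy\rangle\big)\le\epsilon,\qquad u'\big(d\langle x\rangle-\langle xy\rangle\big)\le\epsilon .$$

Take $d=0$. Because $u$ and $u'$ have opposite signs, one inequality bounds $\langle xy\rangle$ from above and the other from below, so $\langle xy\rangle=O(\epsilon)$. Taking $d=\pm\delta$ now gives $\langle y\rangle=O(\epsilon)$ and $\langle x\rangle=O(\epsilon)$. Finally, each of $V_r$ and $V_c$ equals its value at the center plus a fixed linear combination of $x$, $y$ and $xy$. □

**Proof of Theorem 1:** If the trajectory converges, apply Lemma 2. If it does not, apply Lemmas 3 and 4, and recall that a center is a Nash pair. □

The argument never locates the limit point or the limiting orbit. For this reason it needs no separate treatment of a singular game, a center on an edge, or a trajectory that runs straight into a saddle point.

## 6 Finite Decreasing Step Size

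Now let the players take steps of size $\eta_k>0$ from an arbitrary pair $(\alpha_1,\beta_1)$:

$$\alpha_{k+1}=P(\alpha_k+\eta_kf_k),\qquad\beta_{k+1}=P(\beta_k+\eta_kg_k). \tag{6}$$

Here $f_k$ and $g_k$ are the gradients at $(\alpha_k,\beta_k)$, and $P$ maps a real number to the nearest point of $[0,1]$. Thus a step that would cross the boundary stops there, as in Zinkevich (2003). In this section $\langle h\rangle=\frac1n\sum_{k=1}^nh_k$.

Singh, Kearns and Mansour state the next result as their Theorem 8, with a proof sketch and with $\eta_k=k^{-2/3}$ as an example of a suitable schedule. Our hypothesis admits $\eta_k=k^{-p}$ for every $0<p<1$.

**Theorem 5** *(Nash convergence with decreasing step size) Suppose that $\eta_k$ is nonincreasing, $\eta_k\to0$ and $k\eta_k\to\infty$. Then the average payoffs under Equation 6 converge to the expected payoffs of a Nash pair. If the strategy pairs converge, their limit is such a pair.*

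**Proof:** We first recover Equation 5, by Zinkevich's argument. Let $M$ bound $|f|$ and $|g|$ on the square. Fix $a\in[0,1]$ and put $D_k=(a-\alpha_k)^2\in[0,1]$. The map $P$ does not increase the distance to $a$, so $D_{k+1}\le D_k-2\eta_k(a-\alpha_k)f_k+\eta_k^2M^2$. Summation by parts gives

$$\sum_{k=1}^n\frac{D_k-D_{k+1}}{\eta_k}\le\frac1{\eta_1}+\sum_{k=2}^n\Big(\frac1{\eta_k}-\frac1{\eta_{k-1}}\Big)=\frac1{\eta_n}.$$

The same applies to the column player, so Equation 5 holds with

$$\epsilon=\frac1{2n\eta_n}+\frac{M^2}{2n}\sum_{k=1}^n\eta_k\;\longrightarrow\;0 .$$

Lemmas 2 and 4 use nothing else about the dynamics, so they carry over.

It remains to recover Lemma 3. Suppose the strategy pairs do not converge. By Equation 6, $\alpha_{k+1}-\alpha_k$ lies between $0$ and $\eta_kf_k$, and $\beta_{k+1}-\beta_k$ lies between $0$ and $\eta_kg_k$. Neither player moves against their gradient, so the first paragraph of the proof of Lemma 3 applies as written. Thus neither gradient settles, $uu'\neq0$, and there is a center in $(0,1)^2$.

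Suppose that $uu'>0$. Exchanging the names of the row player's actions negates both $u$ and $u'$, so we may assume $u,u'>0$. Now $f_{k+1}-f_k$ lies between $0$ and $\eta_kug_k$, and $g_{k+1}-g_k$ lies between $0$ and $\eta_ku'f_k$. If $f_k$ and $g_k$ were ever both nonnegative, or both nonpositive, they would remain so and would settle. Hence $f_kg_k<0$ for every $k$, and whenever one gradient changes sign, so does the other. At such a step,

$$|f_k|<\eta_ku|g_k|\quad\text{and}\quad|g_k|<\eta_ku'|f_k|,$$

which gives $\eta_k^2uu'>1$. There are infinitely many such steps, and this contradicts $\eta_k\to0$. So $uu'<0$, and the theorem follows as Theorem 1 did. □

The condition $k\eta_k\to\infty$ cannot be replaced by $\sum_k\eta_k=\infty$. To see this, take $\eta_k=1/k$ in the game with $V_r=xy+y$ and $V_c=-xy$, where $x=\alpha-\frac12$ and $y=\beta-\frac12$. Put $z_k=x_k+iy_k$ and start with $0<|z_1|\le\frac16$. Since $\prod_k|1-i/k|<3$, the boundary is never reached, and $z_{k+1}=(1-i/k)z_k$. Summing $kz_{k+1}-(k-1)z_k=(1-i)z_k$ gives $\langle z\rangle=z_{n+1}/(1-i)$. The modulus of $z_n$ has a positive limit, while its argument turns through an infinite total angle in steps that tend to zero. So $\langle V_r+V_c\rangle=\operatorname{Im}\langle z\rangle$ has no limit.

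## 7 Conclusion

Nash convergence of gradient ascent in two-action games rests on two facts: the players never move against their gradients, and they have no regret. The first shows that play can fail to converge only in a competitive game, and the second determines the average payoffs in such a game. The same division of the work handles decreasing finite steps.

The restriction to two actions matters in both halves. It makes each strategy a number, so that a gradient of constant sign forces convergence, and it leaves only three averages to control. It would be interesting to find classes of larger games in which an analogue of Lemma 3 holds.
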